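\documentclass[sigconf,nonacm]{acmart}
\usepackage{amsmath,amsthm}
\usepackage[capitalise,nameinlink]{cleveref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notn}[thm]{Notation}

\newcommand{\Gr}{\mathcal{G}}
\newcommand{\CalC}{\mathcal{C}}
\newcommand{\CalK}{\mathcal{K}}
\newcommand{\der}{\Rightarrow^*}
\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rev}{\mathsf{rev}}
\newcommand{\gJ}{\mathrel{\mathcal{J}}}
\newcommand{\gR}{\mathrel{\mathcal{R}}}
\newcommand{\gL}{\mathrel{\mathcal{L}}}

\begin{document}

\title{Pump Groups and Regularity of Context-Free Languages}
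\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The syntactic monoid of a regular language is a torsion monoid. The
converse can fail in two ways: through an infinite torsion group, or
through an infinite descending chain of ideals. We show that the first
of these never occurs for context-free languages: \emph{every torsion
subgroup of the syntactic monoid of a context-free language is locally
finite}. Hence a context-free language is regular iff its syntactic
monoid is torsion and satisfies the descending chain condition on
principal ideals. We apply this to the regularity problem for
unambiguous grammars, whose decidability is open. We give a regularity
test that terminates on every unambiguous grammar whose syntactic
monoid satisfies the chain condition, and we show that it is decidable,
with no assumption on the language, whether an unambiguous grammar
generates a group language. The unrestricted regularity problem remains
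open; we reduce it to the case of torsion monoids that violate the
chain condition.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Whether a context-free grammar generates a regular language
is undecidable, while the same question for deterministic pushdown
automata is decidable by classical results of Stearns~\cite{Stearns67}
and Valiant~\cite{Valiant75}. For the intermediate class of
\emph{unambiguous} grammars, decidability is an open
problem~\cite{DK10,Clemente20}. One half of it is well understood.
Equality of an unambiguous context-free language with a given regular
language is decidable~\cite{SS78}, so regularity can be confirmed by
search. What is missing is a finite witness of \emph{non-regularity}.

The obvious candidate for such a witness is a word $u$ whose powers are
pairwise inequivalent in the syntactic congruence. If there is no such
word, then the syntactic monoid is a \emph{torsion} monoid, and we face
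an instance of the Burnside problem: must it be finite? Finitely
generated torsion monoids can be infinite for two different reasons.
They may contain an infinite finitely generated torsion
group~\cite{Golod64}, or they may have an infinite descending chain of
ideals, as happens for monoids built from square-free words. The second
phenomenon is known to occur for (ambiguous) context-free
languages~\cite{Berstel86}. In the present work, we rule out the first
one, for all context-free languages: every torsion subgroup of the
syntactic monoid is locally finite (\cref{thm:burnside}).

The proof attaches to each nonterminal $A$ a \emph{pump group}, which
records the images in the torsion group of all pairs $(u,v)$ such that
$A\der uAv$. If this group is large, then a derivation that passes
through $A$ can be modified to reach a whole coset of a finite-index
subgroup. We force derivations through such nonterminals by padding the
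input with powers of a random word. Torsion makes the padding invisible
to the language, and Gromov's theorem guarantees enough randomness to
defeat all nonterminals whose pump group is small.

As a consequence, a context-free language is regular iff its syntactic
monoid is torsion and satisfies the descending chain condition on
principal ideals (\cref{thm:criterion}). A special case can be stated
without any algebra: \emph{a context-free language $L$ is regular if
for all words $x,u,z$, the truth value of $xu^nz\in L$ is a periodic
function of $n\ge 1$} (\cref{cor:periodic}). This becomes false if
$n\ge 1$ is replaced with $n\ge 2$.

For unambiguous grammars, we moreover show that failure of torsion has
a finite witness (\cref{prop:index}). We thus obtain a regularity test
that never errs, and that terminates whenever the syntactic monoid
satisfies the chain condition (\cref{thm:test}). It also follows that
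one can decide whether an unambiguous grammar generates a group
language, or a regular language with completely regular syntactic
monoid (\cref{cor:group}). We do \emph{not} solve the regularity
problem in full: we do not know whether an unambiguous language can
have a torsion syntactic monoid that violates the chain condition. This
is the only case on which the test could diverge.

\paragraph{Related Work.} Finiteness conditions for torsion semigroups,
and the regularity criteria that they induce, are a classical
subject~\cite{RR84,dLV99}. Criteria based on chain conditions take the
local finiteness of subgroups as a hypothesis; our contribution is that
context-freeness supplies this hypothesis. The passage from subgroups to
the whole monoid in \cref{thm:criterion} is a known argument with
uniformly recurrent words, for which we follow de Luca and
Varricchio~\cite{dLV99}. Criteria specific to context-free languages
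are due to Boasson~\cite{Boasson73} and to Ehrenfeucht and
Rozenberg~\cite{ER85}. They ask that the two sides of an iterative pair
can be iterated independently, a condition that already fails for the
words of even length.

Context-free word problems of groups are understood through the work
of Anisimov~\cite{Anisimov71} and of Muller and Schupp~\cite{MS83};
more general context-free subsets of groups were studied by
Herbst~\cite{Herbst91}. A group-theoretic precursor of our result is
R\"over's theorem that torsion subgroups of the Higman--Thompson groups
are locally finite~\cite{Roever99}. For weighted automata, Burnside
theorems for matrix semigroups~\cite{MZ75} and for certain quotients of
these~\cite{GLSW26} likewise reduce global properties to properties of
the sequences indexed by $xu^nz$. Our counting argument is in the
spirit of the interchange lemma~\cite{ORW85}, and the use of linear
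algebra over a division ring in \cref{prop:index} goes back to Harju
and Karhum\"aki~\cite{HK91}.

\paragraph*{Organization.} \Cref{sec:prelims} collects background on
monoids, grammars, and growth. Pump groups are introduced in
\cref{sec:pumps}, and used in \cref{sec:burnside} to prove the Burnside
theorem. We derive regularity criteria in \cref{sec:criteria} and
decision procedures in \cref{sec:unambiguous}. Examples that delimit
the results are given in \cref{sec:cases}. Full proofs are in the
appendix.

\section{Preliminaries}\label{sec:prelims}

We take elementary language theory~\cite{ABB97} and semigroup
theory~\cite{Howie95} for granted, and state the results that we use.
All alphabets are finite.

\paragraph*{Syntactic monoids.}
For $L\subseteq\Sigma^*$, we write $u\equiv_L v$ if $xuz\in L\iff
xvz\in L$ for all $x,z\in\Sigma^*$. The \emph{syntactic monoid} is
$M(L)=\Sigma^*/{\equiv_L}$, and $[u]$ denotes the class of $u$. The
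language $L$ is regular iff $M(L)$ is finite, and is a \emph{group
language} if $M(L)$ is a finite group.

A monoid $M$ is \emph{torsion} if each element has only finitely many
distinct powers. A \emph{subgroup} of $M$ is a subsemigroup that is a
group; its identity may be any idempotent of $M$. A group is
\emph{locally finite} if its finitely generated subgroups are finite.
We call $M$ \emph{completely regular} if it is a union of subgroups,
and we say that $M$ satisfies the \emph{chain condition} if there is no
infinite chain
\[
  Ma_1M\supsetneq Ma_2M\supsetneq Ma_3M\supsetneq\cdots.
\]
We use three standard facts on Green's relations~\cite{Howie95}.
\begin{enumerate}
\item[(G1)] In a torsion monoid, $ab\gJ a$ implies $ab\gR a$, and
  $ba\gJ a$ implies $ba\gL a$.
\item[(G2)] An $\mathcal H$-class that contains elements $a$, $b$, and
  $ab$ is a subgroup.
\item[(G3)] In a completely regular monoid, $\mathcal J$ is a
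  congruence, and the quotient is a semilattice.
\end{enumerate}

\paragraph*{Grammars.}
Grammars are context-free and have no $\eps$-productions; we disregard
the empty word when speaking of a grammar for a language. A grammar has
\emph{width} $m\ge 2$ if all right-hand sides have length at most $m$.
It is \emph{productive} if every nonterminal derives a terminal word,
and \emph{strongly connected} if for all nonterminals $A,B$ there are
terminal words $u,v$ with $A\der uBv$. A \emph{constituent} of a
derivation tree is the subtree at a nonterminal node; its
\emph{length} is the length of its yield.

\begin{defn}
A \emph{pump} at a nonterminal $A$ is a pair $(u,v)$ of terminal words
such that $A\der uAv$. We call $u$ its \emph{left side} and $v$ its
\emph{right side}.
\end{defn}

\begin{lem}\label{lem:long-pump}
Consider a grammar of width $m$ with $k$ nonterminals, put $C=3m^k$,
and let $s\ge 1$. Every derivation tree whose yield is longer than $Cs$
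has a constituent of length at most $mCs$ with label $A$ and yield
$uyv$, where $(u,v)$ is a pump at $A$, $A\der y$, and
$\max(|u|,|v|)\ge s$.
\end{lem}

\noindent Every context-free language has a grammar in \emph{double
Greibach normal form}, in which every right-hand side begins and ends
with a terminal letter~\cite{Rosenkrantz67,ABB97}. This prevents a
fixed context from interfering with all long constituents:

\begin{lem}\label{lem:inner}
Consider a grammar of width $m$ in double Greibach normal form, and let
$\ell\ge 1$. If $|w|>\ell m(|x|+|z|+1)$, then every derivation tree of
$xwz$ has a constituent of length greater than $\ell$ that lies
within~$w$.
\end{lem}

\noindent Context-free languages are effectively closed under inverse
morphisms and under intersection with regular languages, and so are
unambiguous ones~\cite{GU66}. Context-free languages over one letter
are effectively regular. Given an unambiguous grammar and a finite
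automaton, it is decidable whether they define the same
language~\cite{SS78,Clemente20}.

\paragraph*{Growth of groups.}
Gromov's theorem~\cite{Gromov81}, in the form given by van den Dries
and Wilkie~\cite{vdDW84}, states that a finitely generated group is
virtually nilpotent if, for some $c$ and $d$, its ball of radius $n$
has at most $cn^d$ elements for infinitely many $n$. Finitely generated
virtually nilpotent torsion groups are finite, so we have:

\begin{thm}[\cite{Gromov81,vdDW84}]\label{thm:gromov}
Let $Q$ be an infinite finitely generated torsion group, and let
$d\ge 1$. For all sufficiently large $n$, the ball of radius $n$ in $Q$
has at least $n^d$ elements.
\end{thm}

\paragraph*{Division rings.}
For alphabets $\Sigma_1,\Sigma_2$, the ring of formal power series with
rational coefficients over the monoid $\Sigma_1^*\times\Sigma_2^*$
embeds into a division ring~\cite{Neumann49,HK91}. (One takes
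Malcev--Neumann series over the product of the two free groups, with a
bi-invariant order that first compares total exponent sums.)

\section{Pump Groups}\label{sec:pumps}

\begin{notn}\label{N:setting}
Throughout this section and the next, $G$ is a torsion group,
$\pi\colon\Gamma^*\to G$ is a surjective monoid morphism, and
$e\in\Gamma$ is a letter with $\pi(e)=1$.
\end{notn}

\begin{defn}[Pump group]
Let $A$ be a nonterminal of a grammar over $\Gamma$. The \emph{pump
group} of $A$ is
\[
  H_A=\{(\pi(u),\pi(v)^{-1})\mid (u,v)\text{ is a pump at }A\}.
\]
Its \emph{left} and \emph{right projections} are its images under the
two projections $G\times G\to G$. Its \emph{left kernel} is
$\{g\mid (g,1)\in H_A\}$, and its \emph{right kernel} is
$\{g\mid (1,g)\in H_A\}$. We call $A$ \emph{wide} if one of the two
kernels has finite index in $G$, and \emph{narrow} otherwise.
\end{defn}

\noindent Pumps compose, so $H_A$ is a submonoid of $G\times G$. Since
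$G\times G$ is torsion, $H_A$ is in fact a subgroup. Each kernel is a
normal subgroup of the projection on the same side.

\begin{expl}\label{E:pump}
Assume that $G$ is infinite.
\begin{enumerate}
\item If there are productions $A\to aA$ for all $a\in\Gamma$, then
  $H_A\supseteq G\times 1$, so $A$ is wide.
\item\label{E:pump:small} If the only recursive production is $A\to aA$
  for one letter~$a$, then $H_A$ is finite. So $A$ is narrow, and both
  projections have infinite index.
\item\label{E:pump:diag} If the recursive productions are
  $A\to aA\bar a$ for $a\in\Gamma$, where $\bar a$ is a word with
  $\pi(\bar a)=\pi(a)^{-1}$, then $H_A$ is the diagonal of $G\times G$.
  Again $A$ is narrow, but now both projections are all of $G$.
\end{enumerate}
\end{expl}

\noindent We will disable narrow nonterminals by rewriting the input in
a way that $\pi$ cannot see.

\begin{defn}
A morphism $h\colon\Gamma^*\to\Gamma^*$ is \emph{neutral} if
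$\pi\circ h=\pi$ and all words $h(a)$, $a\in\Gamma$, have the same
positive length.
\end{defn}

\noindent The identity is neutral, and neutral morphisms are closed
under composition. The two kinds of narrowness seen in \cref{E:pump}
need separate treatment. If a projection has infinite index, then some
word cannot be read on that side of a pump at all:

\begin{lem}\label{lem:forbidden}
Let $A$ be a nonterminal of a productive and strongly connected grammar
over $\Gamma$, and let $h$ be neutral. If the left projection of $H_A$
has infinite index in $G$, then there is a word $\rho$ such that
$h(\rho)$ is not a factor of the left side of any pump at $A$. The same
holds with `right' in place of `left'.
\end{lem}

\noindent If instead the projection has finite index, then every word
may be readable, as in \cref{E:pump}.\ref{E:pump:diag}. But one side of
a pump determines the other modulo the kernel, and the kernel now has a
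normalizer of finite index. A random word is unlikely to meet such a
constraint:

\begin{lem}\label{lem:spread}
Let $\CalK$ be a finite set of subgroups of $G$, each of which has
infinite index and a normalizer of finite index, and let $d\ge 1$. For
infinitely many $b$ there is a random word $t\in\Gamma^b$ such that
\[
  \Pr[\pi(t)\in gKg']\le b^{-d}
  \qquad\text{for all $K\in\CalK$ and $g,g'\in G$.}
\]
\end{lem}

\section{A Burnside Theorem}\label{sec:burnside}

We now combine the two lemmas. It is convenient to have a name for the
intended effect.

\begin{defn}
A neutral morphism $h$ \emph{bounds} a nonterminal $A$ if only finitely
many factors of words in $h(\Gamma^*)$ are derivable from $A$.
\end{defn}

\noindent If $h$ bounds $A$ and $\eta$ is neutral, then $h\circ\eta$
also bounds $A$. We can therefore treat the strongly connected
components of a grammar one at a time.

\begin{propn}\label{prop:component}
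Let $\Gr$ be a productive and strongly connected grammar over $\Gamma$
all of whose nonterminals are narrow. For every neutral $h$ there is a
neutral $\eta$ such that $h\circ\eta$ bounds all nonterminals
of~$\Gr$.
\end{propn}

\begin{rem}
The morphism has the form $\eta(a)=ar^p$, where $r$ consists of a fixed
number of independent random blocks, separated by forbidden factors, and
$p$ is the order of $\pi(r)$. We have no control over $p$, and we need
none. By \cref{lem:long-pump}, a long derivation contains a long pump
inside a window that is shorter than a single period. Within such a
window the blocks are independent, and there are only polynomially many
positions for the pump.
\end{rem}

\begin{propn}\label{prop:eliminate}
If all nonterminals of a grammar over $\Gamma$ are narrow, then some
neutral morphism bounds all of them.
\end{propn}

\noindent Thus every group element is represented by words whose
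derivations must use a wide nonterminal. There are only finitely many
nonterminals, so a single finite-index subgroup serves for all elements
and all contexts. This yields our main result.

\begin{thm}\label{thm:burnside}
Let $L$ be a context-free language. Every torsion subgroup of $M(L)$ is
locally finite.
\end{thm}

\begin{cor}
Let $\sigma\colon\Sigma^*\to Q$ be a surjective morphism onto a torsion
group, and let $P\subseteq Q$. If $\sigma^{-1}(P)$ is context-free,
then $P$ is a union of cosets of a normal subgroup of finite index.
\end{cor}

\noindent Indeed, the syntactic monoid of $\sigma^{-1}(P)$ is a
quotient of $Q$, hence a finitely generated torsion group, hence finite;
and $P$ is a union of cosets of the kernel of the quotient map.

\section{Regularity Criteria}\label{sec:criteria}

With subgroups under control, descending chains of ideals are the only
remaining source of infinite torsion syntactic monoids.

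\begin{thm}\label{thm:criterion}
A context-free language $L$ is regular if and only if $M(L)$ is torsion
and satisfies the chain condition.
\end{thm}

\noindent We next express torsion in terms of individual contexts, where
it can be tested.

\begin{defn}
Let $L\subseteq\Sigma^*$ and $x,u,z\in\Sigma^*$. The \emph{pumping
sequence} of $u$ in the context $(x,z)$ is the sequence $(c_n)_{n\ge0}$
with $c_n=1$ if $xu^nz\in L$, and $c_n=0$ otherwise. It is
\emph{periodic from~$i$} if there is $p\ge1$ such that $c_{n+p}=c_n$
for all $n\ge i$. The \emph{index} of $u$ is the least $i\ge 0$ such
that $u^i\equiv_L u^{i+p}$ for some $p\ge1$, and is $\infty$ if there
is no such $i$.
\end{defn}

\noindent So $M(L)$ is torsion iff all words have finite index. In a
pumping sequence, the period might a priori depend on the context. For
context-free languages, it can be chosen uniformly:

\begin{lem}\label{lem:period}
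Let $L$ be context-free. A word $u$ has index at most $i$ if and only
if all pumping sequences of $u$ are periodic from~$i$.
\end{lem}

\begin{cor}\label{cor:periodic}
Let $L$ be context-free. If all pumping sequences are periodic from
$1$, then $L$ is regular and $M(L)$ is completely regular. If all of
them are periodic from $0$, then $L$ is a group language.
\end{cor}

\section{Unambiguous Grammars}\label{sec:unambiguous}

Given a grammar and words $x,u,z$, the set $\{n\mid xu^nz\in L\}$ is an
effectively computable ultimately periodic set. Hence we can decide
whether a given pumping sequence is periodic from a given $i$. By
\cref{lem:period}, it is thus semidecidable that the index of $u$
exceeds $i$. To recognize infinite index we need to know which $i$ to
try, and this is where unambiguity enters.

\begin{propn}\label{prop:index}
From an unambiguous grammar for $L$ and a word $u$, one can compute a
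number $B(u)$ such that the index of $u$ is either at most $B(u)$ or
infinite.
\end{propn}

\noindent The proof collects all pumping sequences of $u$ into one
power series in a commuting variable, whose coefficients are sums of
contexts. This series is a rational function of bounded degree over a
division ring.

\begin{defn}[Regularity test]\label{def:test}
Given an unambiguous grammar for $L$, run the following two searches in
parallel.
\begin{enumerate}
\item Search for a finite automaton that accepts $L$. If one is found,
  answer \emph{regular}.
\item Search for words $x,u,z$ such that the pumping sequence of $u$ in
  the context $(x,z)$ is not periodic from $B(u)$. If they are found,
  answer \emph{not regular}.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:test}
Every answer of the regularity test is correct. The test terminates
unless $M(L)$ is a torsion monoid that violates the chain condition. In
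particular, regularity is decidable for unambiguous grammars whose
syntactic monoids satisfy the chain condition.
\end{thm}

\noindent For the following two questions, no assumption on $M(L)$ is
needed.

\begin{cor}\label{cor:group}
Given an unambiguous grammar for $L$, it is decidable whether $L$ is a
group language, and it is decidable whether $M(L)$ is finite and
completely regular.
\end{cor}

\section{Case studies}\label{sec:cases}

We illustrate the scope of the chain condition, and then show that the
hypotheses of our results cannot simply be dropped.

\paragraph*{Monoids with few ideals.}
The chain condition holds whenever $M(L)$ has finitely many ideals. This
includes all languages in which every word $w$ either is a zero of
$M(L)$ or can be cancelled, in the sense that $xwz\equiv_L\eps$ for
suitable $x,z$. Examples are the preimages of subsets of groups under
surjective morphisms, and the Dyck languages.

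\begin{expl}
Let $L=\{w\in\{a,b\}^*\mid |w|_a\ge|w|_b\}$. Then $M(L)=\Z$, so the
chain condition alone does not imply regularity. The pumping sequence of
$a$ in the context $(b^j,\eps)$ is not periodic from $j-1$, so the second
search of the regularity test succeeds with $u=a$ and $j=B(a)+1$.
\end{expl}

\paragraph*{Square-free words.}
Let $\omega$ be Thue's square-free word, generated by iterating
$a\mapsto abc$, $b\mapsto ac$, $c\mapsto b$, and let $L$ consist of all
words that are not prefixes of $\omega$. This language is
context-free~\cite{Berstel86}. It contains every word that has a
non-empty square as a factor, so all pumping sequences are periodic from
$2$. It is not regular, since its complement is infinite and
square-free. Thus the threshold $1$ in \cref{cor:periodic} is optimal,
and the chain condition cannot be removed from \cref{thm:criterion}.
The language $L$ is inherently ambiguous~\cite{AFG87}, so it does not
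provide an input on which the regularity test diverges.

\paragraph*{Beyond context-free languages.}
Every finitely generated group is the syntactic monoid of its word
problem. Since infinite finitely generated torsion groups
exist~\cite{Golod64}, \cref{thm:burnside} and \cref{cor:periodic} fail
for arbitrary languages.

\paragraph*{Ambiguous grammars.}
For arbitrary context-free grammars, being a group language is
undecidable. Indeed, the set of words that do not encode an accepting
computation of a given Turing machine is effectively
context-free~\cite{Hartmanis67}, and in the usual encoding its
complement avoids some factor. Group languages are closed under
complement, and every word is a factor of some member of any non-empty
group language. So the set in question is a group language iff the
machine has no accepting computation.

\section{Conclusions and Future Work}

\noindent We have shown that torsion subgroups of syntactic monoids of
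context-free languages are locally finite. This characterizes the
regular languages among the context-free ones by torsion and a chain
condition. For unambiguous grammars, it yields decidability of
regularity under the chain condition, and unconditional decidability of
being a group language.

The main question left open is whether an unambiguous context-free
language can have an infinite torsion syntactic monoid. If not, then the
test of \cref{def:test} decides regularity for all unambiguous grammars.
Our method does not appear to reach this case: it depends on inserting
random words of trivial image, and along a descending chain of ideals
such words need not exist. It would also be of interest to obtain
complexity bounds for \cref{cor:group}; the present proof gives none.

\begin{thebibliography}{99}
\bibitem{Anisimov71} A.~V. Anisimov. Group languages.
  \emph{Kibernetika} 4 (1971), 18--24.
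\bibitem{ABB97} J.-M. Autebert, J. Berstel, and L. Boasson.
  Context-free languages and pushdown automata. In \emph{Handbook of
  Formal Languages}, vol.~1, Springer, 1997, 111--174.
\bibitem{AFG87} J.-M. Autebert, P. Flajolet, and J. Gabarr\'o. Prefixes
  of infinite words and ambiguous context-free languages. \emph{Inf.
  Process. Lett.} 25 (1987), 211--216.
\bibitem{Berstel86} J. Berstel. Every iterated morphism yields a
  co-CFL. \emph{Inf. Process. Lett.} 22 (1986), 7--9.
\bibitem{Boasson73} L. Boasson. Un crit\`ere de rationnalit\'e des
  langages alg\'ebriques. In \emph{Automata, Languages and Programming},
  North-Holland, 1973, 359--365.
\bibitem{Clemente20} L. Clemente. On the complexity of the universality
  and inclusion problems for unambiguous context-free grammars
  (technical report). arXiv:2006.05275, 2020.
\bibitem{dLV99} A. de Luca and S. Varricchio. \emph{Finiteness and
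  Regularity in Semigroups and Formal Languages}. Springer, 1999.
\bibitem{DK10} V. Diekert and S. Kopecki. Complexity results and the
  growths of hairpin completions of regular languages. In \emph{CIAA
  2010}, Springer.
\bibitem{vdDW84} L. van den Dries and A.~J. Wilkie. Gromov's theorem on
  groups of polynomial growth and elementary logic. \emph{J. Algebra} 89
  (1984), 349--374.
\bibitem{ER85} A. Ehrenfeucht and G. Rozenberg. Strong iterative pairs
  and the regularity of context-free languages. \emph{RAIRO Inform.
  Th\'eor.} 19 (1985), 43--56.
\bibitem{GU66} S. Ginsburg and J. Ullian. Preservation of unambiguity
  and inherent ambiguity in context-free languages. \emph{J. ACM} 13
  (1966), 364--368.
\bibitem{Golod64} E.~S. Golod. On nil-algebras and finitely
  approximable $p$-groups. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 28
  (1964), 273--276.
\bibitem{Gromov81} M. Gromov. Groups of polynomial growth and expanding
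  maps. \emph{Publ. Math. IH\'ES} 53 (1981), 53--73.
\bibitem{GLSW26} R. Guttenberg, N. Lhote, M. Shirmohammadi, and J.
  Worrell. Deciding determinizability and unambiguizability of
  $\Q$-weighted automata in polynomial space. arXiv:2612.22120, 2026.
\bibitem{HK91} T. Harju and J. Karhum\"aki. The equivalence problem of
  multitape finite automata. \emph{Theor. Comput. Sci.} 78 (1991),
  347--355.
\bibitem{Hartmanis67} J. Hartmanis. Context-free languages and Turing
  machine computations. \emph{Proc. Sympos. Appl. Math.} 19 (1967),
  42--51.
\bibitem{Herbst91} T. Herbst. On a subclass of context-free groups.
  \emph{RAIRO Inform. Th\'eor. Appl.} 25 (1991), 255--272.
\bibitem{Howie95} J.~M. Howie. \emph{Fundamentals of Semigroup Theory}.
  Oxford University Press, 1995.
\bibitem{MZ75} R. McNaughton and Y. Zalcstein. The Burnside problem for
  semigroups. \emph{J. Algebra} 34 (1975), 292--299.
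\bibitem{MS83} D.~E. Muller and P.~E. Schupp. Groups, the theory of
  ends, and context-free languages. \emph{J. Comput. Syst. Sci.} 26
  (1983), 295--310.
\bibitem{Neumann49} B.~H. Neumann. On ordered division rings.
  \emph{Trans. Amer. Math. Soc.} 66 (1949), 202--252.
\bibitem{ORW85} W. Ogden, R.~J. Ross, and K. Winklmann. An
  ``interchange lemma'' for context-free languages. \emph{SIAM J.
  Comput.} 14 (1985), 410--415.
\bibitem{RR84} A. Restivo and C. Reutenauer. On the Burnside problem
  for semigroups. \emph{J. Algebra} 89 (1984), 102--104.
\bibitem{Rosenkrantz67} D.~J. Rosenkrantz. Matrix equations and normal
  forms for context-free grammars. \emph{J. ACM} 14 (1967), 501--507.
\bibitem{Roever99} C.~E. R\"over. Constructing finitely presented
  simple groups that contain Grigorchuk groups. \emph{J. Algebra} 220
  (1999), 284--313.
\bibitem{SS78} A. Salomaa and M. Soittola. \emph{Automata-Theoretic
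  Aspects of Formal Power Series}. Springer, 1978.
\bibitem{Stearns67} R.~E. Stearns. A regularity test for pushdown
  machines. \emph{Inf. Control} 11 (1967), 323--340.
\bibitem{Valiant75} L.~G. Valiant. Regularity and related problems for
  deterministic pushdown automata. \emph{J. ACM} 22 (1975), 1--10.
\end{thebibliography}

\clearpage
\appendix
\section{Omitted Proofs and Details}

\subsection{Proofs for \cref{sec:prelims}}

\subsubsection*{Proof of \cref{lem:long-pump}}
Follow the path that starts at the root and always moves to a child
with longest yield. Each step divides the length by at most $m$, so the
path contains a nonterminal node $\nu$ whose length $\ell$ satisfies
$Cs<\ell\le mCs$.

Suppose that any two equally labelled nodes on the path from $\nu$
downwards enclose a pump with both sides shorter than $s$. Starting at
$\nu$, repeat the following round: move to the last node on the path
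that has the current label, and then take one more step. The first move
reduces the length by less than $2s$, and the second divides it by at
most $m$. After the round, the old label does not occur again. So we
reach a terminal leaf after at most $k$ rounds, whence
\[
  \ell\le 2s(1+m+\dots+m^{k-1})+m^k\le 3sm^k=Cs,
\]
a contradiction. So some such pair of nodes encloses a pump with a side
of length at least $s$, and the upper node has length at most
$\ell\le mCs$.\qed

\subsubsection*{Proof of \cref{lem:inner}}
Call a nonterminal node \emph{outer} if it is the root or its yield
meets $x$ or $z$. If the yield of a node meets $x$, then its first
letter lies in $x$, and this letter is a child of the node. Hence there
are at most $|x|$ such nodes. Similarly, at most $|z|$ nodes meet $z$.
So the outer nodes have at most $m(|x|+|z|+1)$ children in total. Every
position of $w$ is covered by a child of an outer node that is either a
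terminal leaf or a constituent lying within $w$. One of these children
must have length greater than $\ell\ge1$, and is thus a constituent as
required.\qed

\subsection{Proofs for \cref{sec:pumps}}

\subsubsection*{Proof of \cref{lem:forbidden}}
Let $G_1$ be the left projection of $H_A$, and let $m$ be the width of
the grammar.

\medskip\noindent\emph{Claim.} There is a finite set $F$ of right
cosets of $G_1$ such that $G_1\pi(u_0)\in F$ for every prefix $u_0$ of
the left side of a pump at $A$.

\medskip\noindent
For each nonterminal $B$, fix terminal words with $B\der d_BAd'_B$. If
$A\der u'Bv'$, then $(u'd_B,d'_Bv')$ is a pump at $A$, so
\begin{equation}\label{eq:left-boundary}
  \pi(u')\in G_1\pi(d_B)^{-1}.
\end{equation}
Now take the tree of a derivation $A\der uAv$, which has a single
nonterminal leaf, and a non-empty prefix $u_0$ of $u$. The last letter
of $u_0$ is a child of some node, labelled $B$ say. In the following,
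whenever the nonterminal leaf lies in the right context of a node, we
expand it to a terminal word, using productivity.

If the last letter of $u_0$ has no nonterminal sibling to its left,
then $u_0=u't$ with $|t|\le m$ and $A\der u'Bv'$ for some $v'$. By
\eqref{eq:left-boundary}, this leaves finitely many possibilities for
$G_1\pi(u_0)$.

Otherwise, let $E$ be the label of the closest such sibling, and let
$y$ be its yield. Then $u_0=u'yt$ with $|t|\le m$, $E\der y$, and
$A\der u'Ev'$ for some $v'$. The lowest common ancestor of this sibling
and the nonterminal leaf has two nonterminal children. So some
production has two nonterminal occurrences on its right-hand side. By
strong connectivity and productivity, we can therefore fix, depending
only on $E$, a derivation
\[
  E\der t_1\,E\,t_2\,A\,t_3
\]
with terminal words $t_1,t_2,t_3$. Let $p$ be the order of $\pi(t_1)$.
Iterate this derivation $p$ times, and expand all occurrences of $A$
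except the leftmost one to terminal words. We obtain
$E\der t_1^pEt_2At_4$ for some $t_4$, and thus
\[
  A\der u'\,t_1^p\,y\,t_2\,A\,t_4\,v'.
\]
Hence $\pi(u'y)\pi(t_2)\in G_1$, that is,
$\pi(u_0)\in G_1\pi(t_2)^{-1}\pi(t)$. Again there are only finitely
many possibilities, and the claim follows.

Write $F=\{f_1,\dots,f_j\}$. The group $G$ acts transitively on the
infinite set of right cosets of $G_1$, and $\pi$ is surjective. So we
can successively choose words $\rho_1,\dots,\rho_j$ such that
\[
  f_i\,\pi(\rho_1\cdots\rho_i)\notin F\qquad(i=1,\dots,j).
\]
Put $\rho=\rho_1\cdots\rho_j$. Suppose that $u_0h(\rho)$ is a prefix of
the left side of a pump at $A$. Then $G_1\pi(u_0)=f_i$ for some $i$.
Since $h$ is neutral, the prefix $u_0h(\rho_1\cdots\rho_i)$ has coset
$f_i\,\pi(\rho_1\cdots\rho_i)\notin F$, contradicting the claim.

For the right-hand version, reverse all productions and all words
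$h(a)$, and replace $\pi$ with the morphism $a\mapsto\pi(a)^{-1}$. This
preserves the hypotheses and swaps the two coordinates of $H_A$.\qed

\subsubsection*{Proof of \cref{lem:spread}}
We may assume that $\CalK\ne\emptyset$. Each $K\in\CalK$ has finitely
many conjugates, so we may also assume that $\CalK$ is closed under
conjugation. As $gKg'=gg'(g'^{-1}Kg')$, it then suffices to consider
left cosets $gK$.

Let $N$ be a subgroup of finite index in $G$ that normalizes every
$K\in\CalK$. Then $N$ is finitely generated. Fix a finite symmetric
generating set of $N$, and $c\ge1$ such that each generator is the
image of a word of length at most $c$. For $K\in\CalK$, the quotient
$N/(N\cap K)$ is a finitely generated torsion group, and it is infinite
because $K$ has infinite index.

Let $n$ be large. By \cref{thm:gromov}, each $K\in\CalK$ has a set
$T_K$ of at least $n^{d+1}$ words whose images lie in $N$ and in
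pairwise distinct cosets of $N\cap K$. Padding with the letter $e$, we
can take all these words to have length $cn$. Choose $t_K\in T_K$
uniformly and independently, and let $t$ be the concatenation of the
$t_K$ in some fixed order. It has length $b=|\CalK|cn$.

Fix $K$ and $g$, and condition on all factors other than $t_K$. Then
$\pi(t)=a\,\pi(t_K)\,a'$ with fixed $a,a'\in N$. Since $a'$ normalizes
$K$, we have $\pi(t)\in gK$ iff $\pi(t_K)\in a^{-1}ga'^{-1}K$. This
holds for at most one element of $T_K$. So
$\Pr[\pi(t)\in gK]\le n^{-d-1}$, which is at most $b^{-d}$ for large
$n$.\qed

\subsection{Proofs for \cref{sec:burnside}}

\subsubsection*{Proof of \cref{prop:component}}
Let $m$ be the width of $\Gr$, let $C$ be as in \cref{lem:long-pump},
and let $\lambda$ be the common length of the words $h(a)$.

Consider all pairs consisting of a nonterminal $A$ and a side (left or
right). Call a pair \emph{thin} if the projection of $H_A$ on that side
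has infinite index. Let $\rho$ be the concatenation of the words
provided by \cref{lem:forbidden} for the thin pairs. Then for no thin
pair does $h(\rho)$ occur in the corresponding side of a pump.

Let $\CalK$ consist of the kernels belonging to the pairs that are not
thin. These have infinite index by narrowness, and each is normalized
by the corresponding projection, which has finite index. Apply
\cref{lem:spread} with $d=5$ to obtain a random word of length $b$,
where $b$ will be chosen large. Put
\[
  j=3mC+1,\qquad \ell=\lambda(b+|\rho|),\qquad s=3\ell,
\]
and note that $mCs=(j-1)\ell$. With independent copies $t_1,\dots,t_j$
of the random word, let
\[
  r=t_1\rho\,t_2\rho\cdots t_j\rho .
\]
For $c\in\Gamma\cup\{\eps\}$, put $W_c=h(rcr)$. This word consists of
$2j$ \emph{blocks} $h(t_i\rho)$, each of length $\ell$, with $h(c)$
inserted in the middle. We say that $r$ \emph{fails} if some $W_c$ has
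a factor $uyv$ of length at most $(j-1)\ell$ such that $(u,v)$ is a
pump at some nonterminal and $\max(|u|,|v|)\ge s$.

\medskip\noindent\emph{Claim.} For large $b$, the probability that $r$
fails is less than $1$.

\medskip\noindent
Fix $c$, a nonterminal $A$, and the four positions in $W_c$ that delimit
$u$, $y$, and $v$. Since $j$, $\lambda$, and $\rho$ do not depend on
$b$, there are $O(b^4)$ such choices. It suffices to show that for each
of them, $(u,v)$ is a pump at $A$ with probability at most $b^{-5}$.

Suppose that $|u|\ge s$. A factor of $W_c$ that contains no complete
block is shorter than $2\ell+\lambda\le s$. So $u$ contains a complete
block $h(t_i\rho)$, at a position that depends only on our choices. If
the left side of $A$ is thin, then $(u,v)$ cannot be a pump at $A$.

Otherwise, let $K\in\CalK$ be the left kernel of $H_A$. The two copies
of the $i$-th block in $W_c$ are separated by at least $(j-1)\ell$
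letters, so $uyv$ does not meet the second copy. Condition on all
$t_{i'}$ with $i'\ne i$. Then $u=u_1h(t_i)u_2$, where $u_1$, $u_2$, and
$v$ are fixed. If $(u,v)$ and $(u',v)$ are both pumps at $A$, then
$(\pi(u)\pi(u')^{-1},1)\in H_A$. Hence all values of $t_i$ for which
$(u,v)$ is a pump put $\pi(u)$ into one coset $Kg$. Since $h$ is
neutral, they all satisfy
\[
  \pi(t_i)\in\pi(u_1)^{-1}\,K\,g\,\pi(u_2)^{-1},
\]
which has probability at most $b^{-5}$.

The case $|v|\ge s$ is analogous: two pumps $(u,v)$ and $(u,v')$ at $A$
give $(1,\pi(v)^{-1}\pi(v'))\in H_A$, which confines $\pi(v)$ to one
coset of the right kernel. This proves the claim.

Fix a word $r$ that does not fail, let $p\ge1$ be the order of
$\pi(r)$, and define $\eta(a)=ar^p$ for $a\in\Gamma$. Then $\eta$ is
neutral. A word in $h(\eta(\Gamma^*))$ is a concatenation of copies of
$h(r)$, some of which are preceded by a single word $h(a)$. As
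$|h(r)|=j\ell$, each of its factors of length at most $(j-1)\ell$ is a
factor of some $W_c$.

Suppose that a factor of such a word is longer than $Cs$ and is
derivable from a nonterminal of $\Gr$. By \cref{lem:long-pump}, it
contains a factor $uyv$ of length at most $mCs=(j-1)\ell$ in which
$(u,v)$ is a pump with a side of length at least $s$. Then $r$ fails, a
contradiction. So $h\circ\eta$ bounds all nonterminals.\qed

\subsubsection*{Proof of \cref{prop:eliminate}}
Delete the nonterminals that derive no terminal word. These are
trivially bounded, and the deletion does not affect the others. Order
the strongly connected components of the dependency graph so that the
productions of each component mention only nonterminals of that
component and of earlier ones. We proceed by induction, starting from
the identity morphism.

Let $\CalC$ be a component, and let $h$ be a neutral morphism that
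bounds all nonterminals of earlier components. Choose $\beta$ such that
\begin{enumerate}
\item every factor of a word in $h(\Gamma^*)$ that is derivable from an
  earlier nonterminal has length at most $\beta$, and
\item every nonterminal derives some word of length at most $\beta$.
\end{enumerate}
Form a grammar $\Gr'$ with nonterminals $\CalC$ as follows. In the
productions for $\CalC$, replace each occurrence of an earlier
nonterminal with a word of length at most $\beta$ that it derives, in
all possible ways.

By (2), every production has at least one instance in $\Gr'$. So $\Gr'$
is productive and strongly connected. Every pump of $\Gr'$ is a pump of
the original grammar, so all nonterminals of $\Gr'$ are narrow. By
\cref{prop:component}, there is a neutral $\eta$ such that $h\circ\eta$
bounds all nonterminals of $\Gr'$.

By (1), every factor of a word in $h(\Gamma^*)$ that is derivable from
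$A\in\CalC$ in the original grammar is derivable from $A$ in $\Gr'$.
Since $h(\eta(\Gamma^*))\subseteq h(\Gamma^*)$, the morphism
$h\circ\eta$ bounds the nonterminals of $\CalC$ in the original grammar,
and it still bounds the earlier ones.\qed

\subsubsection*{Proof of \cref{thm:burnside}}
Let $L\subseteq\Sigma^*$, and let $G$ be a finitely generated torsion
subgroup of $M(L)$. Take an alphabet $\Gamma$, disjoint from $\Sigma$,
whose letters name finitely many generators of $G$, among them the
identity of $G$. We obtain $\pi\colon\Gamma^*\to G$ and $e\in\Gamma$ as
in \cref{N:setting}; the morphism $\pi$ is surjective because $G$ is
torsion.

Let $\varphi\colon(\Sigma\cup\Gamma)^*\to\Sigma^*$ be a morphism that
fixes $\Sigma$ and satisfies $[\varphi(a)]=\pi(a)$ for $a\in\Gamma$.
The language $L'=\varphi^{-1}(L)$ is context-free. For $w\in\Gamma^+$
we have $[\varphi(w)]=\pi(w)$. Hence, for $w,w'\in\Gamma^+$,
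\begin{equation}\label{eq:faithful}
  \pi(w)=\pi(w')\iff
  \forall x,z\in\Sigma^*.\,(xwz\in L'\Leftrightarrow xw'z\in L').
\end{equation}

Take a grammar for $L'$ in double Greibach normal form, with start
symbol $S$. Let $\Gr_\Gamma$ consist of those productions all of whose
terminals lie in $\Gamma$. Pump groups, and the terms wide and narrow,
refer to $\Gr_\Gamma$. Let $N$ be a normal subgroup of finite index in
$G$ such that for each wide $A$, we have $N\times1\subseteq H_A$ or
$1\times N\subseteq H_A$. We show that $N$ is trivial, so that $G$ is
finite.

Let $\Gr_0$ arise from $\Gr_\Gamma$ by deleting the wide nonterminals
and all productions that mention them. Pump groups can only shrink, so
all nonterminals of $\Gr_0$ are narrow. By \cref{prop:eliminate}, there
are a neutral morphism $h$ and a number $\beta\ge1$ such that every
factor of a word in $h(\Gamma^*)$ that is derivable in $\Gr_0$ has
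length at most $\beta$.

Now let $x,z\in\Sigma^*$ and $w\in\Gamma^+$ with $xwz\in L'$, and let
$g\in N$. Put $w_1=h(we^n)$ for large $n$. Then $\pi(w_1)=\pi(w)$, so
$xw_1z\in L'$ by \eqref{eq:faithful}. By \cref{lem:inner}, a derivation
tree of $xw_1z$ has a constituent of length greater than $\beta$ that
lies within $w_1$. This constituent is a derivation tree of
$\Gr_\Gamma$, but cannot be one of $\Gr_0$. So it contains a wide
nonterminal $A$, and we have
\[
  w_1=w_2\,y\,w_3,\qquad S\der xw_2\,A\,w_3z,\qquad A\der y.
\]
If $N\times1\subseteq H_A$, choose a pump $(u,v)$ at $A$ with
\[
  \pi(u)=\pi(w_2)^{-1}g\,\pi(w_2),\qquad \pi(v)=1.
\]
If $1\times N\subseteq H_A$, choose one with
\[
  \pi(u)=1,\qquad \pi(v)=\pi(w_2y)^{-1}g\,\pi(w_2y).
\]
In both cases, the word $w''=w_2uyvw_3\in\Gamma^+$ satisfies
$xw''z\in L'$ and $\pi(w'')=g\,\pi(w)$.

By \eqref{eq:faithful}, we have thus shown that $xwz\in L'$ implies
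$xw'z\in L'$ whenever $w,w'\in\Gamma^+$ and $\pi(w')\in N\pi(w)$. The
latter relation is symmetric. So, again by \eqref{eq:faithful},
$\pi(w')\in N\pi(w)$ implies $\pi(w')=\pi(w)$. Every element of $G$ is
the image of a non-empty word, and we conclude that $N=\{1\}$.\qed

\subsection{Proofs for \cref{sec:criteria}}

\subsubsection*{Proof of \cref{thm:criterion}}
A finite monoid is torsion and satisfies the chain condition.
Conversely, let $M=M(L)$ have both properties, and suppose that $M$ is
infinite.

Call a word \emph{reduced} if it is the least element of its syntactic
class in the length-lexicographic order. There are infinitely many
reduced words, and factors of reduced words are reduced. By compactness,
there is hence a uniformly recurrent infinite word $\omega$ all of whose
factors are reduced (cf.~\cite{dLV99}).

By the chain condition, $\omega$ has a factor $f$ such that $M[f]M$ is
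minimal among the ideals generated by factors of $\omega$. Every factor
of $\omega$ that contains $f$ generates the same ideal. By uniform
recurrence, there is thus $\ell\ge1$ such that all factors of $\omega$
of length at least $\ell$ have their images in one $\mathcal J$-class.

Fix a factor $f_1f_2$ of $\omega$ with $|f_1|=|f_2|=\ell$. It recurs
with bounded gaps. Cutting $\omega$ in the middle of suitably spaced
occurrences, we write a suffix of $\omega$ as $y_1y_2y_3\cdots$, where
the $y_i$ have bounded length, begin with $f_2$, and end with $f_1$.

By (G1), every product $[y_i\cdots y_j]$ with $i\le j$ is
$\mathcal R$-equivalent to $[f_2]$ and $\mathcal L$-equivalent to
$[f_1]$. So all these products lie in one $\mathcal H$-class, which is
a subgroup by (G2). The finitely many distinct elements $[y_i]$ generate
a torsion subgroup of $M$, which is finite by \cref{thm:burnside}. But
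the words $y_1\cdots y_j$, $j\ge1$, are reduced and pairwise distinct,
so their images are pairwise distinct, a contradiction.\qed

\subsubsection*{Proof of \cref{lem:period}}
The `only if' direction is immediate. For the converse, let $\#$ be a
new letter, and let $L_u$ be the preimage of $L$ under the morphism that
fixes $\Sigma$ and sends $\#$ to $u$. Take a grammar of width $m$ for
$L_u$ in double Greibach normal form. Let $C$ be as in
\cref{lem:long-pump}, and put $P=(mC)!$.

Fix $x,z$, with pumping sequence $(c_n)$. If $n$ is large and $c_n=1$,
then by \cref{lem:inner}, a derivation tree of $x\#^nz$ has a
constituent longer than $C$ that lies within $\#^n$. By
\cref{lem:long-pump} with $s=1$, this constituent contains a pump whose
total length is between $1$ and $mC$, and hence divides $P$. Iterating
the pump gives $c_{n+P}=1$. So $(c_n)$ is eventually constant on each
residue class modulo $P$.

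If $(c_n)$ is also periodic from $i$, with some period $p$, then for
$n\ge i$ and large $k$ we get
\[
  c_n=c_{n+kp}=c_{n+kp+P}=c_{n+P}.
\]
As $P$ does not depend on $x,z$, it follows that
$u^i\equiv_Lu^{i+P}$.\qed

\subsubsection*{Proof of \cref{cor:periodic}}
If all pumping sequences are periodic from $1$, then by
\cref{lem:period} every $a\in M(L)$ satisfies $a^{1+p}=a$ for some
$p\ge1$. So $M(L)$ is torsion and completely regular. By (G3), its
$\mathcal J$-classes form a finitely generated semilattice, which is
finite. Hence the chain condition holds, and $L$ is regular by
\cref{thm:criterion}. If the sequences are periodic from $0$, then
moreover every element has a positive power equal to $1$, so $M(L)$ is
a group.\qed

\subsection{Proofs for \cref{sec:unambiguous}}

\subsubsection*{Proof of \cref{prop:index}}
Let $\Sigma_1$ and $\Sigma_2$ be disjoint copies of $\Sigma$, extended
by end markers $\triangleright$ and $\triangleleft$, respectively, and
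let $\#$ be a further letter. By the closure properties recalled in
\cref{sec:prelims}, we can compute an unambiguous grammar in Chomsky
normal form for
\[
  L'=\{\triangleright x\,\#^n\,z\triangleleft\mid n\ge1,\ xu^nz\in L\}
  \subseteq\Sigma_1^+\#^+\Sigma_2^+,
\]
where $x$ is written in the first copy and $z$ in the second. If $L'$ is
empty, then $B(u)=1$ will do. Otherwise we remove useless nonterminals,
so that every word has at most one derivation from each nonterminal. Let
$S$ be the start symbol and $k$ the number of nonterminals.

Let $R$ be the ring of rational-coefficient power series over
$\Sigma_1^*\times\Sigma_2^*$, let $D\supseteq R$ be a division ring,
and let $s$ be a central variable. We encode a word $x\#^nz$, with
$x\in\Sigma_1^*$ and $z\in\Sigma_2^*$, as the monomial
$(x,\rev(z))\,s^n\in R[[s]]$, where $\rev$ denotes reversal. For a
nonterminal $A$, we write $A_1$, $A_0$, $A_2$, $A_{10}$, $A_{02}$,
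$A_{102}$ for the sums of the encodings of the words derived from $A$
that lie in
\[
  \Sigma_1^+,\quad \#^+,\quad \Sigma_2^+,\quad \Sigma_1^+\#^+,\quad
  \#^+\Sigma_2^+,\quad \Sigma_1^+\#^+\Sigma_2^+,
\]
respectively. Then $A_1,A_2\in R$. Moreover, $A_0$ is the characteristic
series of a one-letter context-free language, and so is a computable
rational function in $\Q(s)$.

For nonterminals $A,E$, put $Z_{A,E}=A_{10}E_{02}$. Distinguishing
cases according to where a production $A\to BC$ splits a word, we obtain
the following equations, where all sums range over such productions:
\begin{align*}
  A_{10} &= \textstyle\sum\,(B_1C_{10}+C_0B_{10}+B_1C_0),\\
  A_{02} &= \textstyle\sum\,(C_2B_{02}+B_0C_{02}+B_0C_2),\\
  Z_{A,E} &= \textstyle\sum\,(B_1Z_{C,E}+C_0Z_{B,E}+B_1C_0E_{02}),\\
  A_{102} &= \textstyle\sum\,(B_1C_{102}+C_2B_{102}+Z_{B,C}
             +B_1C_{02}+C_2B_{10}).
\end{align*}
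The factors $C_2$ appear on the left because of the reversal. The third
equation is the first one multiplied on the right by $E_{02}$.

Thus the column vector $\xi$ of the $N=k^2+3k$ series $A_{10}$,
$A_{02}$, $Z_{A,E}$, $A_{102}$ satisfies a linear system
$\xi=U\xi+\gamma$. The entries of $U$ and $\gamma$ are sums of terms of
the form $a$ or $aA_0$, with $a\in R$. The only non-zero constant terms
in $U$ come from the summands $Z_{B,C}$ in the last equation, and they
form a nilpotent matrix. Hence $I-U$ is invertible over $R[[s]]$.

Compute a common denominator $\theta\in\Q[s]\setminus\{0\}$ of the
series $A_0$, and a bound $\delta$ on the degrees of $\theta$ and of all
$\theta A_0$. Then
\[
  V\xi=\theta\gamma,\qquad\text{where } V=\theta(I-U).
\]
The entries of $V$ and $\theta\gamma$ are polynomials in $D[s]$ of
degree at most $\delta$, and $V$ is invertible over $D((s))$. We claim
that $B(u)=N\delta+1$ is as required.

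The entry $F=S_{102}$ of $\xi$ has the form $F=\sum_{n\ge1}F_ns^n$,
where $F_n\in R$ is the sum of the encodings of the contexts $(x,z)$
with $xu^nz\in L$. So for $n,n'\ge1$, we have $F_n=F_{n'}$ iff
$u^n\equiv_Lu^{n'}$.

We look for a row vector $\mu\in D[s]^N$ of degree at most
$(N-1)\delta$ such that $\mu V$ vanishes in all columns except the one
belonging to $F$. This is a homogeneous left linear system over $D$
with $N((N-1)\delta+1)$ unknowns and $(N-1)(N\delta+1)$ equations.
There is one more unknown than there are equations, so a solution
$\mu\ne0$ exists. Since $V$ is invertible, the remaining entry $q$ of
$\mu V$ is non-zero. We obtain
\[
  qF=\mu V\xi=\mu\theta\gamma=:q',\qquad \deg q'\le N\delta .
\]

Now suppose that $u$ has finite index. Then $F'=(1-s^p)F$ is a
polynomial for some $p\ge1$, and $qF'=(1-s^p)q'$. Degrees add in
$D[s]$, so $\deg F'\le N\delta+p$. This means that $F_n=F_{n+p}$ for
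all $n\ge N\delta+1$, so the index of $u$ is at most $N\delta+1$.\qed

\subsubsection*{Proof of \cref{thm:test}}
Both searches are effective, by the facts recalled in \cref{sec:prelims}
and by \cref{prop:index}. The first search succeeds iff $L$ is regular.
By \cref{lem:period}, the second search succeeds iff some word $u$ has
index greater than $B(u)$. By \cref{prop:index}, this holds iff $M(L)$
is not torsion, in which case $L$ is not regular. So all answers are
correct. If neither search succeeds, then $M(L)$ is torsion and $L$ is
not regular, so $M(L)$ violates the chain condition by
\cref{thm:criterion}.\qed

\subsubsection*{Proof of \cref{cor:group}}
Let $i=0$ for the first question and $i=1$ for the second. In parallel,
search for a finite automaton accepting $L$ and for a pumping sequence
that is not periodic from $i$. If an automaton is found, compute $M(L)$
and inspect it. If a pumping sequence is found, answer negatively; this
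is correct because all words have index $0$ when $M(L)$ is a finite
group, and index at most $1$ when $M(L)$ is finite and completely
regular. If the second search never succeeds, then $L$ is regular by
\cref{cor:periodic}, so the first search does.\qed

\end{document}
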